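\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\by}[1]{\xrightarrow{\,#1\,}}

\begin{document}
\title{Fourteen movie moves for framed foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that fourteen families of movie moves present the category of framed tangled webs and foams, and that none of them can be omitted. The presentation uses neither twists nor first Reidemeister moves. Five more families extend it to foams in $M\times[0,1]$, for any compact oriented $3$-manifold $M$.
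\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface in four-space can be recorded as a movie: a sequence of link diagrams in which consecutive stills differ by an elementary event. Carter and Saito~\cite{CS} found a finite list of moves relating any two movies of isotopic surfaces. Queffelec and Walker~\cite{QW} did the same for framed foams, the singular cobordisms between knotted trivalent graphs, following work of Carter~\cite{Ca} on unframed foams without a time direction.

The list in~\cite{QW} is obtained by recording what a generic isotopy does. It has several dozen families, each standing for all its variants under changes of orientations, crossings and twists. Our purpose is to replace it by fourteen families, none of which can be removed, and to pass from $\R^3$ to other $3$-manifolds.

\subsection{Movie moves and link homology}

To define an invariant of cobordisms from movies, one chooses a map for each generator and checks each move, so every variant adds to the work. For Khovanov homology this is done in~\cite{Ja,BN,CMW}. Queffelec~\cite{Q} carried it out for $\mathfrak{gl}_2$ foams with the list of~\cite{QW}, and observed that this list also applies in thickened surfaces. Ren, Sullivan, Wedrich, Willis and Zhang~\cite{RSWWZ} extended $\mathfrak{gl}_2$ foam functoriality to $S^3$. For connected sums of $S^1\times S^2$ they argue indirectly, having no complete set of movie moves in their setting.

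\subsection{Redundancy in lists of moves}

Polyak~\cite{Po} found minimal sets of oriented Reidemeister moves. For surfaces without a time direction, the dependencies among Roseman's moves were studied by Kawamura~\cite{Ka} and by Kawamura, Oshiro and Tanaka~\cite{KOT}. Jacobsson~\cite{Ja} noted that the versions of the tetrahedron move are equivalent modulo other moves. We know of no irredundant list of movie moves for foams.

Much of the length of the framed lists~\cite{BW,QW} is due to the framing and to first Reidemeister moves, that is, to branch points of the projection. An oriented surface has a projection without branch points~\cite{CS92}, and Chterental~\cite{Ch} gave a branch-free version of Roseman's theorem for unframed surfaces. The moves with branch points cannot simply be discarded: Takase and Tanaka~\cite{TT} showed that the others fail to connect the branch-free diagrams of a $2$-knot. For framed foams we will need exactly one extra move, which is closely related to their example.

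\subsection{Choosing the isotopy}

We deform an isotopy before making it generic. The position of a singular point with respect to the time direction is a point of $S^2$, which is simply connected, so singular points never need to turn. The local models of a collision between sheets form a space with few components, and one move per component is enough. The framing is straightened by the flow from the compression theorem of Rourke and Sanderson~\cite{RS}. Along an isotopy this last step fails at isolated points, and these account for the extra move. The completeness theorems of~\cite{CS,QW} are not used.

\subsection{Results}

Section~\ref{sec:def} lists the generators and the moves. The third Reidemeister move appears only for positive braids, and only merge vertices are slid through crossings.

The main result is Theorem~\ref{th:main}, at the end of Section~\ref{sec:main}. The fourteen families present framed foams over any compact oriented surface, and over the disk each family is necessary. The last seven families consist of just fifteen oriented moves, and each of these fifteen is necessary by itself.

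Section~\ref{sec:M} treats a $3$-manifold given by a Heegaard diagram (Theorem~\ref{th:M}).

\section{Framed foams and their movies}\label{sec:def}

\subsection{Foams}

Let $\Sigma$ be a compact oriented surface; the setting of~\cite{QW} is that of a disk. Put $I=[0,1]$ and $X=\Sigma\times\R\times I$. The coordinate $z$ on $\R$ is the \emph{height}, the coordinate $s$ on $I$ is the time of a movie, and $\pi\colon X\to\Sigma\times I$ forgets $z$. Isotopies are parametrized by $t$. Everything is smooth, and ``generic'' refers to multijet transversality~\cite[Chapter II, Theorem 4.13]{GG}.

\begin{definition}
An \emph{abstract foam} is a compact subset $F$ of an oriented $3$-manifold $N$, locally modelled on one of the following subsets of $\R^3$: a plane; $Y\times\R$, where $Y$ consists of three rays at $120^\circ$; or the cone over the edges of a regular tetrahedron. Along the boundary the models are products. The strata are \emph{facets}, \emph{seams} and \emph{vertices}. Facets are oriented, hence cooriented. Along a seam two \emph{thin} facets induce the same orientation, and the \emph{thick} facet induces the opposite one.

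A \emph{framed foam} is an embedding $f\colon N\to X$ that takes boundary to boundary and is a product near $\partial X$. Only its germ along $F$ matters, up to diffeomorphisms of $(N,F)$.
\end{definition}

The framing vector of~\cite{QW} is tangent to $N$ and transverse to $F$. There the sheets are drawn tangent along the seams; we have spread them apart inside the same thickening. Labels on the facets, if wanted, are simply carried along.

A framed foam is a cobordism between framed web-tangles at $s=0$ and $s=1$, with fixed endpoints on $\partial\Sigma\times\R$. Isotopies fix the boundary. Since a twist can be traded for a curl, we take as objects the web diagrams on $\Sigma$ with the blackboard framing.

A foam is \emph{flat} if $\pi\circ f\colon N\to\Sigma\times I$ is an orientation-preserving immersion along $F$. It is a \emph{diagram} if, in addition, the strata that pass over any one point of $\Sigma\times I$ project with independent conormal spaces. A diagram is determined up to isotopy by its projection and the order of the heights, because the possible functions $z$ form a convex set.

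The \emph{edges} of a diagram are its seams and double curves. Its \emph{nodes} are the vertices, the triple points, and the \emph{fork points}, where a seam pierces a facet. Up to orientation-preserving diffeomorphisms respecting coorientations and the order of heights, there are eight types of nodes, in four mirror pairs: triple points, fork points with the seam above, fork points with the seam below, and vertices. For vertices, note that the coorientations direct the edges of the dual tetrahedron with no cyclic face, and so order its corners. No type of node has a symmetry permuting its edges.

\subsection{Generators}

For webs whose strands all point upward we use words, read from bottom to top. The digit $i$ stands for the positive crossing in which strand $i$ passes over strand $i+1$, and $m_i$ merges these two strands. Distant letters are exchanged by planar isotopy without comment; for instance $m_1\,2=3\,m_1$. A bar denotes a movie played backward. The generators are the following.
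\begin{itemize}
\item[(G1)] Births, deaths and saddles.
\item[(G2)] The birth of a digon (a split followed by a merge) on a strand, the zip of two parallel strands into a merge followed by a split, and their reverses.
\item[(G3)] The second Reidemeister move $r$, which creates a bigon, and $\bar r$, for all orientations and with either strand on top.
\item[(G4)] The following four movies and their reverses, with no other variants:
\[
\tau\colon 121\to212,\qquad o\colon m_1\,1\to 21\,m_2,\qquad u\colon m_2\,1\to 12\,m_1,\qquad a\colon m_1m_1\to m_2m_1 .
\]
\end{itemize}
They may be performed in any disk in $\Sigma$. The eight movies in (G4) realize each type of node exactly once.

The \emph{position} of a node is the direction of the covector $ds$ in its local model, a point of $S^2$. It is \emph{standard} if $ds$ has the same signs on the edges leaving the node as in the corresponding generator. The position of a critical point of $s$ on an edge is the direction of $ds$ on the normal plane of the edge, a point of $S^1$. For a double curve it is standard if $ds$ vanishes on none of the four rays. For a seam it is standard if $ds$ has the same nonzero sign on the two thin rays. Thus the standard positions form one convex region of $S^2$ for a node, four arcs for a double curve, and two arcs for a seam. We call these \emph{chambers}.

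A \emph{movie} is a diagram in which $s$ has nondegenerate critical points on facets and edges, and all positions are standard. Equivalently, it is a sequence of planar isotopies and generators. As usual, movies joined by a path of movies are identified. This accounts for planar isotopy and for the exchange of distant events.

\subsection{Moves}

The first seven families are imposed for all orientations and choices of over- and under-strand, and also backward in time. In brackets are the names used in~\cite{BN,QW}.
\begin{itemize}
\item[(M1)] A birth, followed by a saddle merging the new circle into a strand, is the identity [MM11].
\item[(M2)] At a trivalent vertex, create a digon on the thick edge, then unzip the edge between the digon and the vertex. This is the identity.
\item[(M3)] Take two parallel strands next to a third, oppositely oriented one. One may zip the first two and join the new thick edge to the third by a saddle. This equals creating a digon on the third and joining its two edges to the first two strands by two saddles.
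\item[(M4)] At a crossing, apply $r$ to two adjacent ends, then cancel the old crossing with the nearer new one by $\bar r$. This is the identity [MM9].
\item[(M5)] Let a strand run between two arcs. Pushing the left arc across it by $r$ and joining the arcs by a saddle equals doing so with the right arc [MM15].
\item[(M6)] $r$ followed by $\bar r$ is the identity.
\item[(M7)] $\bar r$ followed by $r$ is the identity.
\end{itemize}
The other seven families are imposed only as written.
\begin{itemize}
\item[(M8)] $\tau$ followed by $\bar\tau$ is the identity (one move).
\item[(M9)] $o$ and $\bar o$ are mutually inverse, and so are $u$ and $\bar u$ (four moves).
\item[(M10)] The following two sequences of $\tau$'s agree (one move) [MM10]:
\begin{gather*}
121321\to212321\to213231\to232123\to323123,\\
121321\to123212\to132312\to321232\to323123 .
\end{gather*}
\item[(M11)] For $j=1,2,3$, the two movies below that start at $m_j\,121$ agree (three moves):
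\begin{align*}
&m_1\,121\by\tau m_1\,212\by o 321\,m_2\,2\by o 32132\,m_3,\\
&m_1\,121\by o 21\,m_2\,21\by o 21321\,m_3\by\tau 23212\,m_3\by\tau 32132\,m_3;\\[3pt]
&m_2\,121\by\tau m_2\,212\by o 321\,m_3\,2\by u 32123\,m_2,\\
&m_2\,121\by u 123\,m_1\,1\by o 12321\,m_2\by\tau 13231\,m_2\by\tau 32123\,m_2;\\[3pt]
&m_3\,121\by\tau m_3\,212\by u 23\,m_2\,12\by u 23123\,m_1,\\
&m_3\,121\by u 123\,m_2\,1\by u 12312\,m_1\by\tau 21232\,m_1\by\tau 23123\,m_1 .
\end{align*}
\item[(M12)] The following two movies agree (one move):
\begin{align*}
&m_1m_2\,1\by o m_3\,21\,m_2\by u 23\,m_2\,1\,m_2\by u 2312\,m_1m_2,\\
&m_1m_2\,1\by u m_1\,12\,m_1\by o 21\,m_2\,2\,m_1\by o 2312\,m_1m_2 .
\end{align*}
\item[(M13)] For $w\in\{m_1m_1,\,m_2m_1\}$, let $w^+$ be $w$ with its indices raised by one. Two $o$'s give a movie $w\,1\to321\,w^+$, and two $u$'s give $w^+1\to123\,w$. Each of $a$ and $\bar a$ commutes with each of these double slides (four moves).
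\item[(M14)] Let $\kappa$ be the following movie. A counterclockwise circle is born to the left of an upward strand. Its right side is pushed over the strand by $r$. A saddle then joins its left side to the piece of the strand that now lies inside it. The last still is one strand with two curls of opposite signs. The move says that $\kappa$ followed by $\bar\kappa$ is the identity (one move).
\end{itemize}

Moves (M1)--(M13) are particular variants of moves in~\cite{CS,Ca,QW}, and we recall their geometric meaning. Moves (M1)--(M5) are isotopies of diagrams. In each of (M6)--(M13), the two sides are the two perturbations of a configuration with one degenerate point.
\begin{itemize}
\item In (M6) and (M7), two facets have an elliptic or a hyperbolic tangency.
\item In (M8) and (M9), a double curve or a seam is tangent to a facet.
\item In (M10), (M11) and (M13), a node lies on a further facet, the lowest of the plain sheets. Take this facet to be a plane close to $\{s=0\}$. Its still is a strand sweeping across the web, before or after the generator at the node.
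\item In (M12), two seams meet.
\end{itemize}

\section{Movie moves for framed foams}\label{sec:main}

We treat in turn isotopies through diagrams, isotopies through flat foams, and arbitrary isotopies.

\subsection{Isotopies of diagrams}

\begin{lemma}\label{lem:std}
Suppose two movies are joined by an isotopy of diagrams in which all nodes, and all critical points of $s$ on edges, are always in standard position. Then they are related by \textup{(M1), (M2)} and \textup{(M4)}.
\end{lemma}

\begin{proof}
The hypothesis is open, so we may take the isotopy generic. It implies that $ds$ does not vanish on a facet at any point of an edge or at a node. Hence the critical points on facets stay away from edges and nodes. The only degeneracies are then finitely many births and deaths of pairs of critical points~\cite{Ce}.

On a facet the local form is $s=x^3+tx\pm y^2$, which is (M1). On an edge with coordinate $v$, the restriction of $s$ is $v^3+tv$, and its normal derivative is close to a linear form $\ell$ in a chamber. Linear interpolation to $v^3+tv+\ell$ keeps the positions standard and creates no critical points nearby. This model is (M2) for a seam and (M4) for a double curve.
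\end{proof}

Positions can be changed by \emph{twisting}. At a node, take a path $R$ in $SO(3)$ starting at the identity and a bump function $\chi$ equal to $1$ near $0$. In the local model, apply the diffeomorphism $y\mapsto R(\chi(|y|))y$. Along an edge, rotate the normal disks by an angle depending on the point, cut off in the same way. This fixes the edge pointwise, so it moves the positions of its critical points without changing the points themselves. Both operations work with parameters. They realize any homotopy of the positions in a diagram, or in an isotopy relative to its ends; for nodes this uses the fibration $SO(3)\to S^2$.

\begin{lemma}\label{lem:rot}
In a movie, the position of a critical point on an edge can be carried to the next chamber, in either direction, by \textup{(M1), (M3)} and \textup{(M5)}. The corresponding isotopy creates no critical points on edges and leaves all other positions unchanged.
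\end{lemma}

\begin{proof}
By time reversal we may assume the point is a minimum.

Move (M5) has as model the facets $\{s=y^2-x^2\}$ and $\{x=t\}$. Their double curve has a single minimum for all $t$. At $t=0$ its position crosses the wall on which $ds$ vanishes on the first facet. Given a generator $r$, use (M1) to create a circle behind one of its two strands and merge it with the tip of the other. Then (M5) applies. The two choices of strand give the two walls of the chamber.

For (M3), use coordinates $(x,y,v)$ on $\R^2\times\R\supset Y\times\R$, with the thick ray along the negative $x$-axis, and put
\[
s=v^2\pm y-x^2+tx .
\]
The seam has a single minimum, with position $t\,dx\pm dy$. For $t<-\sqrt3$ this is a zip followed by a saddle on the thick facet. For $t>\sqrt3$ it is a digon birth followed by a saddle on each thin facet. So the two mirror versions of (M3) carry the position from one chamber to the other along the two halves of the circle. To apply them to a zip, first use (M1) to create a circle on its left or right and merge it with the new thick edge. For a digon birth, use (M1) twice to create two concentric circles on its left or right and merge them with the two edges of the digon.
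\end{proof}

\begin{proposition}\label{prop:diag}
Every diagram is isotopic through diagrams to a movie. Two movies that are isotopic through diagrams are related by \textup{(M1)--(M5)}.
\end{proposition}

\begin{proof}
For the first claim, twist the nodes into standard position, make $s$ Morse on the edges, twist the edges, and make $s$ Morse on the facets.

Now let $D_t$ be an isotopy between movies. The position of each node traces a path in $S^2$ with both ends in the chamber. As $S^2$ is simply connected, we can twist so that it stays in the chamber. Next make the isotopy generic on the edges. The pairs $(x,t)$, with $x$ a critical point on an edge of $D_t$, form a compact $1$-manifold, on which $t$ has finitely many critical points.

Over a short interval around each critical value of $t$, this $1$-manifold is a union of arcs. We can therefore twist so that all positions are standard over these intervals, and perturb so that $D_t$ is a movie at their ends. Lemma~\ref{lem:std} applies to each of them.

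Over a complementary interval, each critical point on an edge persists, and its position traces a path in $S^1$ from a chamber to a chamber. Prolong this piece of the isotopy by the moves of Lemma~\ref{lem:rot} until each such path is homotopic, relative to its ends, to a path in one chamber. Then twist, and apply Lemma~\ref{lem:std}.
\end{proof}

It now makes sense to say that two diagrams are related by moves. Moreover, a move may be performed in any oriented chart of $\Sigma\times I$: isotope the chart to a small box compatible with $s$, and turn the rest of the diagram into a movie.

\subsection{Multiple points in projection}\label{sec:mult}

The \emph{weight} of a point of $\Sigma\times I$, for a flat foam, is the sum of the codimensions in $N$ of the strata passing over it. The point is a \emph{defect} if their conormal spaces are dependent. A defect is \emph{simple} in the following cases.
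\begin{itemize}
\item[(a)] Weight $2$: two facets have a nondegenerate tangency.
\item[(b)] Weight $3$: a seam, or the double curve of two transverse facets, has a nondegenerate tangency with a facet.
\item[(c)] Weight $4$: a node lies on a further facet.
\item[(d)] Weight $4$: two seams meet, with distinct tangent lines.
\end{itemize}
Along a generic path of flat foams, consider tuples of distinct points, in given strata of total codimension $w$, that have the same projection at some time $t$. They form a manifold of dimension $4-w$. It is empty for $w\geq5$ and discrete for $w=4$. For $w=2,3$ the defects are the critical points of $t$ on it, and these are nondegenerate. A second defect at the same time, or a failure of transversality in a subconfiguration of smaller weight, is one more condition and does not occur. So a generic path consists of diagrams except at finitely many times, when there is a single simple defect.

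\begin{proposition}\label{prop:flat}
Two diagrams that are isotopic through flat foams are related by \textup{(M1)--(M13)}.
\end{proposition}

\begin{proof}
Let $\E_k$ be the open set of flat foams with no defect of weight greater than $k$. We show by induction on $k\leq4$ that diagrams in the same path component of $\E_k$ are related by moves. The case $k=1$ is Proposition~\ref{prop:diag}.

Call a foam in $\E_k$ a \emph{wall point} if it has exactly one defect of weight $k$, and this defect is simple. Defects of smaller weight are unrestricted. Near a wall point, the complement of $\E_{k-1}$ is a hypersurface, cut out by the signed distance between the two colliding objects in (a)--(d). The path components of $\E_{k-1}$ on its two sides therefore do not change along a path of wall points.

A generic path in $\E_k$ leaves $\E_{k-1}$ only at finitely many wall points. It suffices to move each of these, through wall points, until it agrees near its defect with the degenerate configuration of a move, or of a consequence of the moves. Indeed, a perturbation away from the defect then removes all other defects. This gives diagrams on the two sides of the wall that are related by moves, and the induction hypothesis does the rest.

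In case (a), the Morse lemma puts the facets in the form $\{x=0\}$ and $\{x=\pm y^2\pm s^2\}$ in some chart. This is (M6) or (M7).

In the other cases, the foam over a small ball around the defect is the union of two diagrams $P$ and $Q$. Their \emph{cores} are an edge and a facet, a node and a facet, or two seams. Apply to $P$ alone an isotopy of the ball with compact support that fixes its core pointwise, keeping the heights. The branches over the ball lie at disjoint heights, so this is an isotopy of flat foams. Any point of weight at least $k$ in the ball lies on both cores, so it is a path of wall points. The same holds for $Q$.

The orientation-preserving germs of diffeomorphisms of $\R^3$ that fix a point, or fix a line pointwise, form a connected group, and any path of such germs can be cut off. Hence we can replace the germ of $P$ or $Q$ by any other of the same type with the same oriented core. What remains is the type of $P$, the order of the heights, and the pair of cores up to orientation-preserving diffeomorphism. In (c) and (d) there is only one such pair: a point on a cooriented plane, or two oriented lines through a point. In (b) there are two, since an oriented parabola can touch a cooriented plane from either side. We go through the possibilities.

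\emph{A seam tangent to a facet.} The seam is above or below the facet, and touches it from one of two sides. These are the four moves (M9). Indeed, in the two composites of $o$ and $\bar o$, the arc of the seam between the fork points lies on opposite sides of the facet, and likewise for $u$.

\emph{A double curve tangent to a facet.} Number the three facets from top to bottom, and choose defining functions $h_i$ compatible with the coorientations. We may start with pairwise transverse facets, so that $\sum c_i\,dh_i=0$ at the defect with all $c_i\neq0$. Fix the overall sign by asking that $\sum c_ih_i$ have positive second derivative along the common tangent line. The double curve of two of the facets then touches the remaining facet $i$ from the side given by the sign of $c_i$. Twisting facets $2$ and $3$ by a half-turn about their double curve changes the signs of $c_2$ and $c_3$. So we can make the double curve of facets $1$ and $2$ touch facet $3$ from the same side as in (M8), and then take $P$ to be these two facets. This settles $k=3$. In particular $\tau$ and $\bar\tau$ are mutually inverse modulo the moves.

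\emph{A node on a facet.} Take for $Q$ the lowest of the branches that are facets. If $P$ is a vertex, the two types and the two orders of heights give (M13). If $P$ has the type of $\tau$, we get (M10). If it has the type of $o$ or $u$, we get the case $j=1,2,3$ of (M11), according as the seam is the top, middle or bottom branch. The mirror types give the time reverses of (M10) and (M11). These follow from (M10) and (M11) by taking inverses, since $\bar\tau,\bar o,\bar u$ are inverse to $\tau,o,u$.

\emph{Two seams.} There is a single case, which is (M12).
\end{proof}

\subsection{Framing}

Give $X$ a product metric. Let $n$ be the unit normal of $f(N)$, with the sign for which flatness means $n\cdot\partial_z>0$ on $F$. Following~\cite{RS}, call $f$ \emph{grounded} if $n\neq-\partial_z$ on $F$. We write $f\sim g$ if $f$ and $g$ are isotopic through grounded foams. The next lemma is the global form of the argument of Rourke and Sanderson.

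\begin{lemma}\label{lem:compress}
Each grounded foam $f$ determines a flat isotopy class $c(f)$ of flat foams isotopic to $f$. If $f\sim g$ then $c(f)=c(g)$, and if $f$ is flat then $f\in c(f)$.
\end{lemma}

\begin{proof}
Consider vector fields $\gamma$ on $X$ such that $dz(\gamma)=1$, $\gamma=\partial_z$ outside a compact subset of the interior, and $n\cdot\gamma>0$ on $F$. They form a convex set. It is nonempty by a partition of unity, because $n\neq-\partial_z$.

Let $\Phi_T$ be the flow of $\gamma$ for time $T$, followed by translation by $-T$ in $z$. For large $T$ the flow carries a neighborhood of the foam above the support of $\gamma-\partial_z$. There $\Phi_T$ takes $\gamma$ to $\partial_z$, so $\Phi_T\circ f$ is flat. Let $c(f)$ be its class. By convexity it does not depend on $\gamma$. It is locally constant in $f$, since the same $\gamma$ works for nearby foams. If $f$ is flat we can take $\gamma=\partial_z$.
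\end{proof}

We next describe (M14) geometrically. Suppose $f$ is flat near a point of a facet. Choose an oriented chart $(\zeta,x)\in\C\times\R$ of $\Sigma\times I$ in which this facet projects to $\{x=0\}$, cooriented by $dx$. Let $(b_1,b_2)(\rho)$, $\rho\geq0$, be a plane curve with $b_1>0$ for $\rho>0$. We ask that it equal $(\rho,0)$ outside $[\varepsilon,2\varepsilon]$, and that on this interval it make one curl on the side $x<0$. Replace the facet by
\[
\rho e^{i\varphi}\longmapsto\bigl(b_1(\rho)e^{i\varphi},\,b_2(\rho)\bigr),
\]
with the flat framing, and with the branch of smaller $\rho$ on top along the double circle. We call this a \emph{spun curl}.

Let $R_1>R_2>R_3$ be the values of $b_1$ at its local maximum, at the double point, and at its local minimum. For $s=\operatorname{Im}\zeta$ the spun curl has a birth at $s=-R_1$, a generator $r$ at $s=-R_2$ and a saddle at $s=-R_3$, and it is symmetric under $s\mapsto-s$. It is thus $\kappa$ followed by $\bar\kappa$. By a flat isotopy, a spun curl can be shrunk and slid to a place where no other sheet passes over or under it. Inserting it is then the move (M14).

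For grounded foams, write $f\approx g$ if $c(f)$ and $c(g)$ are related by insertions and removals of spun curls.

For a function $\psi$ with compact support in an open facet, let $f^\psi$ be obtained by rotating $N$ about this facet through the angle $2\pi\psi$. It is isotopic to $f$. On a facet, $n=-\partial_z$ is possible only at critical points of $z$. So if $f$ is grounded and $\psi$ takes integer values at these points, then $f^\psi$ is grounded, and up to $\sim$ it depends only on these values. For a nondegenerate critical point $p$, write $f^{\pm p}$ when the value is $\pm1$ at $p$ and $0$ at the others.

\begin{lemma}\label{lem:bump}
For every grounded foam $f$ and every nondegenerate critical point $p$ of $z$ on a facet, $f^{\pm p}\approx f$.
\end{lemma}

\begin{proof}
After a grounded rotation we may assume $n(p)=\partial_z$, so that $f$ is flat near $p$. We use descending induction on the index of $p$.

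Let $p$ be a maximum. By the Morse lemma there is a chart as above in which $z=z(p)-|\zeta|^2$ on the facet. Move the profile linearly from $(\rho,0)$ to $(b_1,b_2)(\rho)$, keeping $z=z(p)-\rho^2$. Since $z$ is strictly decreasing in $\rho$, this is an isotopy of embedded surfaces, and $p$ remains the only critical point in the chart. Carrying $N$ along therefore gives a grounded isotopy. It ends at the surface of the foam $f'$ obtained by inserting a spun curl in $f$. The profile has undergone one first Reidemeister move, so the carried framing differs from the flat one by one full turn across the annulus $\varepsilon\leq\rho\leq2\varepsilon$. Hence
\begin{equation}\label{eq:curl}
f'\sim f^{\epsilon p}\qquad\text{for one sign }\epsilon .
\end{equation}
In Lemma~\ref{lem:compress} we can use the same $\gamma$ for $f$ and $f'$, equal to $\partial_z$ on a small ball containing the curl. On this ball $\Phi_T$ preserves $\partial_z$, so it covers a diffeomorphism between balls in $\Sigma\times I$. Thus $c(f')$ is $c(f)$ with a spun curl inserted, and $f^{\epsilon p}\approx f$. Applying this to $f^{-\epsilon p}$, which we may take to agree with $f$ near $p$, gives the other sign.

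Now let $p$ have index less than $2$. Near $p$ we may change $z$ by any $C^0$-small function while keeping $\pi\circ f$. The foam stays flat there, so this is a grounded isotopy. In a Morse chart $z=z(p)+x^2\pm y^2$. Deform $x^2$, near $p$, into a function with a minimum at $0$, then a maximum, then a second minimum. This gives a foam $g$ with two new critical points $q$ and $q'$. The index of $q$ is one more than that of $p$, and $p$ and $q$ can be cancelled inside a disk $\Delta$ that misses $q'$. Let $g'$ be the result of the cancellation. Let $\psi$ equal $1$ on $\Delta$ and vanish at all critical points outside $\Delta$. The induction hypothesis, applied to $g^{\pm p}$ at $q$, gives
\[
f^{\pm p}\sim g^{\pm p}\approx g^{\pm\psi}\sim (g')^{\pm\psi}\sim g'\sim f ,
\]
where $(g')^{\pm\psi}\sim g'$ because $\psi$ vanishes at every critical point of $g'$.
\end{proof}

\begin{proposition}\label{prop:framing}
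Every framed foam is isotopic to a flat one. Two flat foams are isotopic if and only if they are related by flat isotopies and \textup{(M14)}.
\end{proposition}

\begin{proof}
The equation $n=-\partial_z$ has codimension $3$ and $F$ has dimension $2$. So a generic foam is grounded, and Lemma~\ref{lem:compress} gives the first claim. Inserting a spun curl preserves the isotopy class by~\eqref{eq:curl}, since a local maximum of $z$ can be created anywhere.

A generic isotopy $f_t$ is grounded except at finitely many times. At such a time $t_0$, we have $n=-\partial_z$ at a single point $p$. It lies in a facet and is a nondegenerate critical point of $z$. This critical point persists in nearby foams, and these are grounded exactly when the angle between $n$ and $-\partial_z$ in its normal plane is nonzero. The angle changes sign at $t_0$.

Let $\psi$ be a bump function equal to $1$ at $p$. Up to $\sim$ and up to order, the foams just before and after $t_0$ are $f_{t_0}^{-\delta\psi}$ and $f_{t_0}^{\delta\psi}$, with $\delta>0$ small. The foam $f_{t_0}^{\lambda\psi}$ is grounded for $0<\lambda<1$, so Lemma~\ref{lem:bump} gives
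\[
f_{t_0}^{\delta\psi}\sim f_{t_0}^{(1-\delta)\psi}=\bigl(f_{t_0}^{-\delta\psi}\bigr)^{p}\approx f_{t_0}^{-\delta\psi}.
\]
Hence $f_0\approx f_1$. If both are flat, they lie in $c(f_0)$ and $c(f_1)$, which finishes the proof.
\end{proof}

\subsection{Independence of the moves}\label{sec:indep}

Let $\Sigma$ be a disk. For each of (M1)--(M13) we consider its two sides as movies of web-tangles. We give a quantity that tells them apart and is preserved by all the other moves. Moves do not change the abstract foam, so we can name its components $A,B,C,E$ by their boundaries. Moves that require a seam or a vertex never apply if the foam has none. The components are allowed to cross themselves in intermediate movies.

\subsubsection{The first seven families}
\begin{itemize}
\item[(M1)] The number of births minus the number of deaths. Note that (M14) has one of each.
\item[(M2)] The number of critical points on seams.
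\item[(M3)] The number of zips and unzips minus the number of digon births and deaths. Note that (M2) has one generator of each kind.
\item[(M4)] The foam consists of two disks $A,B$. The double curves between $A$ and $B$ form an abstract oriented $1$-manifold with exactly one arc. Take the number of its circles plus the number of generators $r$ between $A$ and $B$, modulo $2$. When applied to $A$ and $B$, (M6) adds a circle and (M7) is an oriented band surgery, so each changes both numbers by one. Move (M4) changes only the second number, and the other moves change neither.
\item[(M5)] The number of generators $r$ between parallel strands, minus the number of generators $\bar r$ between parallel strands. In (M4), (M6), (M7) and (M14) the contributions cancel. Move (M5) trades a parallel $r$ for an antiparallel one.
\item[(M6)] Whether the projections of the two disks meet. In any other move, two sheets that cross on one side also cross on the other.
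\item[(M7)] The way the double arcs between the two disks pair their four endpoints.
\end{itemize}

\subsubsection{The fifteen remaining moves}
Here each move is treated separately. All the components that occur are simply connected. Let $x$ be a point of one of them, and let $C$ be another one, which is a disk. Choose a generic path to $x$ from a base point on the boundary of its component. Let $\lambda^+_C(x)$ and $\lambda^-_C(x)$ in $\Z/2$ count the times that $C$ passes over and under this path. The corresponding double curves define cocycles modulo $2$, so these numbers do not depend on the path. A move does not change them at points outside its support, since the path can be rerouted along the boundary of the support.

\begin{itemize}
\item[(M8)] The number of triple points formed by the three disks $A,B,C$. Move (M10) preserves it.
\item[(M9)] Let $A$ be the component with the seam, and $B$ the disk. Read along the oriented seam the types $o,\bar o$ of the fork points where it passes over $B$. This word is changed only by the two moves that insert or delete $o\bar o$ and $\bar oo$. In particular (M11) can only exchange two equal letters of it. In the monoid $\langle x,y\mid xy=1\rangle$ we have $yx\neq1$, so each of these two moves is necessary. The same holds for $u$.
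\item[(M10)] The sum of $\lambda^+_E+\lambda^-_E$ over the triple points formed by $A,B,C$, evaluated on $A$. Two such points created by (M8) contribute equally.
\item[(M11)] Let $A$ contain the seam, and let $B,C$ be the disks. We sum over fork points between the seam and $B$.
\begin{itemize}
\item For $j=1$ the heights are $A>B>C$. Sum $\lambda_C^-$, evaluated on $B$, over the points where the seam is above.
\item For $j=2$ they are $B>A>C$. Sum $\lambda_C^-$, evaluated on $A$, over the points where the seam is below.
\item For $j=3$ they are $C>B>A$. Sum $\lambda_C^+$, evaluated on $B$, over the points where the seam is below.
\end{itemize}
Two points created by (M9) contribute equally. Otherwise a term changes only when its fork point crosses $C$ with the heights in the stated order, and this is the $j$-th move.
\item[(M12)] The parity of the number of fork points between the seam of $A$ and the thick facet of $B$. Move (M9) changes this number by $0$ or $2$, and (M11) preserves it.
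\item[(M13)] The type of the vertex $x$ never changes, so only two of the four moves can apply. The value $\lambda_B^-(x)$ is changed only by one of them, and $\lambda_B^+(x)$ only by the other.
\end{itemize}

For (M14) we use a result of Takase and Tanaka~\cite[Section 3]{TT}: no eversion of the sphere in $\R^3$ is the projection of an isotopy in $\R^4$. Consider the birth and death of a clockwise circle, and those of a counterclockwise circle. These two oriented spheres are isotopic by a rotation of $\R^4$. They are isotopic as framed foams because $H^1(S^2;\Z)=0$. Moves (M1)--(M13) are flat isotopies, so a sequence of them relating the two movies would project to an eversion. Hence (M14) is necessary.

\subsection{Main statement}

\begin{theorem}\label{th:main}
Let $\Sigma$ be a compact oriented surface.
\begin{enumerate}
\item Every framed foam between blackboard-framed web-tangles on $\Sigma$ is isotopic to a movie in the generators \textup{(G1)--(G4)}. Two such movies represent isotopic framed foams if and only if they are related by the moves \textup{(M1)--(M14)}.
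\item For web-tangles in the disk, this fails if any one of the fourteen families is omitted. It also fails if any single one of the fifteen moves in \textup{(M8)--(M14)} is omitted.
\end{enumerate}
\end{theorem}

\begin{proof}
A foam is isotopic to a flat one by Proposition~\ref{prop:framing}, to a diagram by general position, and to a movie by Proposition~\ref{prop:diag}. Moves (M1)--(M13) are flat isotopies. Propositions~\ref{prop:framing} and~\ref{prop:flat} then give the rest of (1). Part (2) was proved in Section~\ref{sec:indep}.
\end{proof}

\begin{remark}
The families (M1)--(M7) are imposed with all their variants. We have not determined a minimal set of variants within these seven families.
\end{remark}

\section{Foams in other 3-manifolds}\label{sec:M}

We adapt to framed foams the handle arguments used for skein lasagna modules by Manolescu and Neithalath~\cite{MN} and by Manolescu, Walker and Wedrich~\cite{MaWW}.

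\subsection{Cables}

Let $M$ be a compact connected oriented $3$-manifold. Choose a closed Heegaard surface $\Sigma$. Then $M$ is obtained from $\Sigma\times[-1,1]$ by attaching $2$-handles along disjoint curves $\alpha_i\times\{1\}$ and $\beta_j\times\{-1\}$, and then $3$-handles. Every closed framed web in $M$ is isotopic to one given by a diagram on $\Sigma$. Fix two such diagrams $W_0$ and $W_1$.

A \emph{cable} $\Lambda$ is a finite set of oriented parallel copies of the $\alpha_i$ and $\beta_j$. In the diagram $\Lambda\cup W_0$ the copies of the $\alpha_i$ lie on top, and those of the $\beta_j$ at the bottom. A \emph{cabled movie} is a movie $G$ from $\Lambda\cup W_0$ to $W_1$, for some $\Lambda$. Capping the cable with parallel core disks of the handles gives a framed foam $\widehat G$ in $M\times I$ from $W_0$ to $W_1$.

Each of the following moves replaces the opening segment of a cabled movie. The segment runs above $W_0$ for the $\alpha$-side and below it for the $\beta$-side, while $W_0$ and the rest of the cable stay still.
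\begin{itemize}
\item[(H1)] Insert the isotopy that exchanges two adjacent copies of a curve, one passing over the other.
\item[(H2)] Insert the isotopy that rotates the framing of a copy through a full turn.
\item[(H3)] Replace the birth of a small circle beside the copies of a curve by two new adjacent copies, oppositely oriented, which are joined by a saddle and shrink to that circle.
\item[(H4)] Replace a copy on which a digon is born, and then stretched around the curve, by two parallel copies that are zipped.
\item[(H5)] The attaching sphere of a $3$-handle is a subsurface $S\subset\Sigma$ capped by core disks. Replace the birth of the boundary of a small disk $\Delta\subset S$ by the cobordism $S\setminus\Delta$, which starts from new copies $\partial S$.
\end{itemize}
These segments are framed foams in $X$. By Theorem~\ref{th:main} they have movies, unique up to (M1)--(M14). For $M=S^3$ and $\Sigma=S^2$ only (H5) occurs; compare the sweep-around move of~\cite{MoWW}.

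\subsection{Statement}

\begin{theorem}\label{th:M}
The map $G\mapsto\widehat G$ induces a bijection from cabled movies modulo \textup{(M1)--(M14)} and \textup{(H1)--(H5)} to isotopy classes of framed foams in $M\times I$ from $W_0$ to $W_1$.
\end{theorem}

\begin{proof}
Put $X_1=\Sigma\times[-1,1]\times I$. The product of a $2$-handle $D^2\times J$ with $I$ is a four-dimensional $2$-handle, with cocore $0\times J\times I$. Let $X_2$ be $X_1$ with these attached. Then $M\times I$ is $X_2$ with $3$-handles $D^3\times I$ attached, whose cocores are the arcs $0\times I$. Straightening corners, we regard the sides $\Sigma\times\{\pm1\}\times I$ of $X_1$ as the top and bottom parts of its initial face. Then $\widehat G$ is the union of $G$ and disks $D^2\times\{q\}$, with the points $q$ on the axis $J\times\{\frac12\}$ and framed along it.

\emph{Foams transverse to the cocores.} A generic foam in $X_2$ meets the cocores transversely, at finitely many points of facets. Stretch $D^2$ radially. This pushes everything out of the handles except small disks around these points, and the disks converge to disks $D^2\times\{q\}$ with constant framings. Move the framed points $q$ to the axis. The foam then has the form $\widehat G$, and by Theorem~\ref{th:main} the choices made determine $G$ up to (M1)--(M14). Two ways of moving the points differ by a framed braid, hence by (H1) and (H2). So the class of $G$ is well defined, and it is constant along isotopies transverse to the cocores.

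\emph{Crossing the cocore of a $2$-handle.} In a generic isotopy in $X_2$ there are finitely many exceptional points. At each of them, a facet has a nondegenerate tangency with a cocore, or a seam meets a cocore. The thickening $N$ is transverse to the cocore there, since the contrary is a further condition. After an isotopy preserving the cocore, $N$ is locally the product of $D^2$ with an arc of the axis. Use coordinates $(x_1,x_2,q)$ on it, so that the cocore meets it in $\{x_1=x_2=0\}$.

At a tangency we may take the facet to be $\{x_1=q^2+t\}$. For $t>0$ it misses the cocore, and stretching turns it into the birth of a contractible circle. For $t<0$ it becomes two core disks joined by a saddle. This is (H3).

At a seam, twist the foam about the seam as in Section~\ref{sec:mult}, which introduces only tangencies. We may then assume that the seam is $\{x_1=t,\ q=0\}$, that the thick facet is a graph over $\{x_1<t\}$, and that the thin facets are graphs over $\{x_1>t\}$. For $t>0$ stretching gives one core disk and a digon birth. For $t<0$ it gives two core disks and a zip. This is (H4).

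\emph{Crossing the cocore of a $3$-handle.} A generic foam in $M\times I$ misses the arcs $0\times I$, and can be pushed radially into $X_2$. A generic isotopy crosses these arcs finitely many times, at points of facets. Near a crossing we may assume that $N$ lies in a slice $D^3\times\{s_0\}$, with the orientation of that slice, and that the facet is a flat disk moving past the center. Pushed to the attaching sphere, this disk becomes one hemisphere before the crossing and the other one after it. Up to isotopy these are a small disk $\Delta$ and its complement, which is (H5).

Thus every foam is isotopic to some $\widehat G$, and isotopic foams come from equivalent cabled movies. Conversely, each of (H1)--(H5) is realized by the isotopy from which it arose above.
\end{proof}

We make no claim of independence for (H1)--(H5).

\end{document}
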